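\documentclass[reqno]{amsart}

\usepackage{mathptmx,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Candle}{\operatorname{Candle}}
\newcommand{\LCD}{\operatorname{LCD}}
\newcommand{\chord}{\operatorname{chord}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sdd}{\:\dd}
\newcommand{\del}{\partial}
\newcommand{\dOmega}{{\del\Omega}}
\newcommand{\pair}[1]{\langle #1 \rangle_\gamma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

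\begin{document}

\title{The Little Prince travels light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp isoperimetric inequalities of Kloeckner
and Kuperberg in dimensions $2$ and $4$, for both signs of the curvature bound
and under the original candle hypotheses. The proof integrates one inequality
over the chords of the domain. In dimension $4$, this inequality was previously
established by finding the critical points of a function of three variables.
We obtain it from a Taylor expansion and a few lines of estimates. We also
supply an argument for pairs of points that do not see each other, which is
needed for nonconvex domains in negative curvature.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The purpose of this article is to simplify the proof of the isoperimetric
comparison theorems of Kloeckner and Kuperberg \cite{KK}. Here is a sample,
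which is contained in Theorem~\ref{th:positive}.

\begin{theorem}
Suppose that a compact Riemannian $4$-manifold with boundary $\Omega$ has
sectional curvature $K \le 1$ and has unique geodesics. If $B$ is a cap in the
unit $4$-sphere, no larger than a hemisphere, and $|B| = |\Omega|$, then
$|\dOmega| \ge |\del B|$.
\end{theorem}

Having \emph{unique geodesics} means that no two points are joined by more than
one geodesic. Manifolds and their boundaries are smooth throughout, and domains
are compact.

\subsection{The generalized Cartan-Hadamard conjecture}

Write $X_{n,\kappa}$ for the simply connected space form of dimension $n$ and
curvature $\kappa$, and $I_{n,\kappa}(V)$ for the boundary volume of its ball
of volume $V$. The generalized Cartan-Hadamard conjecture is the assertion that
$|\dOmega| \ge I_{n,\kappa}(|\Omega|)$ for domains in a complete, simply
connected $n$-manifold with $K \le \kappa \le 0$. The classical cases are
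$n=2$, due to Weil \cite{Weil}, Beckenbach and Rad\'o \cite{BR}, and Bol
\cite{Bol}; $n=3$, due to Kleiner \cite{Kleiner}; and $n=4$ with $\kappa=0$,
due to Croke \cite{Croke84}. Kloeckner and Kuperberg extended Croke's method to
$\kappa \ne 0$.

In 2026, Chen, Ghomi, and Wang \cite{CGW1,CGW2} treated $\kappa=0$ in
dimensions up to $9$, and a preprint of OpenAI \cite{OpenAI} gave a proof of
the whole conjecture; see also Agnoletto, Da Silva, Nardulli, and Resende
\cite{ADNR}. These results assume $K \le \kappa \le 0$. They do not contain the
two theorems below, which allow $\kappa>0$ and only compare volume elements,
and we will not use them.

\subsection{Main results}

The hypotheses $\Candle(\kappa)$ and $\LCD(\kappa)$ are recalled in
Section~\ref{s:candles}. Both follow from $K \le \kappa$ by G\"unther's
inequality \cite{Gunther}, and both are strictly weaker in dimension $4$
\cite{KK:gunther}. We prove the following statements, which are Theorems 1.4
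and 1.5 of \cite{KK}.

\begin{theorem}[The positive case]
Let $n \in \{2,4\}$ and $\kappa \ge 0$. Let $\Omega$ be a compact
$\Candle(\kappa)$ $n$-manifold with boundary that has unique geodesics. If
$|\Omega| \le |X_{n,\kappa}|/2$, then $|\dOmega| \ge I_{n,\kappa}(|\Omega|)$.
\label{th:positive} \end{theorem}

\begin{theorem}[The negative case]
Let $n \in \{2,4\}$ and $\kappa \le 0$. Let $\Omega$ be a domain in an
$\LCD(\kappa)$ Cartan-Hadamard $n$-manifold $M$. Let $L = \chord(\Omega)$ be
the greatest length of a geodesic contained in $\Omega$, and let $R$ be the
radius of a ball of volume $|\Omega|$ in $X_{n,\kappa}$. When $n=4$, assume
that
\begin{equation}\label{e:small}
\tanh(L\sqrt{-\kappa})\tanh(R\sqrt{-\kappa}) \le \frac12.
\end{equation}
Then $|\dOmega| \ge I_{n,\kappa}(|\Omega|)$.
\label{th:negative} \end{theorem}

\subsection{The method}

Kloeckner and Kuperberg relax the isoperimetric problem to a linear program and
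exhibit a dual solution. The hard step is to verify that solution when $n=4$.
For each sign of $\kappa$, they must show that a transcendental function of
three variables is non-negative \cite[Lem.~7.1 and 7.4]{KK}. They study it at
infinity and on the boundary of its domain, and then find its critical points
with computer algebra. Michalakis \cite{Michalakis} solved the critical point
equations by hand, while still relying on their analysis at infinity. As far as
we know, the result is the simplest earlier proof.

We keep the integral geometry of Croke and of Kloeckner and Kuperberg, and the
inequality in Proposition~\ref{p:cost} is their dual solution. There are two
simplifications.

First, we fix the length of the chord. The function to be bounded then takes
the form
\[ S^3(x-z)(y-z) + D(x) + D(y), \]
where $S>0$ and $D$ is convex with minimum $D(z)=0$. It can only be negative if
$z$ is between $x$ and $y$, and there two one-sided derivative tests contradict
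each other. The argument is the same for both signs of $\kappa$. It needs no
limits at infinity, and no equations are solved. (The rescaling of $x$ and $y$
by $z$ that we use also appears in \cite{Michalakis}.)

Second, we combine volume and boundary volume into one signed measure. A single
inequality for this measure replaces the linear programs and their duals. In
the positive case it is immediate, and in the negative case it comes from
repeated use of the fundamental theorem of calculus.

One step is longer here than in \cite{KK}. When $n=4$, $\kappa<0$, and $\Omega$
is not convex, the argument given there appears to need the diameter of
$\Omega$ in place of $L$. Section~\ref{s:hidden} explains this and proves
Theorem~\ref{th:negative} as stated. With the diameter in \eqref{e:small}, the
opening remark of that section would be enough.

\section{Conventions}

\subsection{Candles}
\label{s:candles}

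Let $\sn$ solve $\sn'' = -\kappa\sn$ with $\sn(0)=0$ and $\sn'(0)=1$, and put
$\cs = \sn'$ and $\ct = \cs/\sn$. Let $s = \sn^{n-1}$, except that $s=0$ beyond
$\pi/\sqrt\kappa$ if $\kappa>0$. Let $s_1$ and $s_2$ be the first and second
integrals of $s$ starting from $0$.

Along a unit-speed geodesic $\gamma$, choose a parallel orthonormal frame of
the normal bundle. Let $J(r,t)$ be the matrix solution in $t$ of the Jacobi
equation with $J = 0$ and $\del_t J = I$ at $t=r$. The \emph{candle function}
$j(r,t) = |\det J(r,t)|$ is the volume density at $\gamma(t)$ in polar
coordinates about $\gamma(r)$. In $X_{n,\kappa}$ it equals $s(t-r)$, up to the
first conjugate point.

\begin{definition}
A manifold is $\Candle(\kappa)$ if $j(r,t) \ge s(t-r)$ on every geodesic and
for all $r<t$. For $\kappa \le 0$, it is $\LCD(\kappa)$ if always
$\del_t \log j(r,t) \ge (n-1)\ct(t-r)$.
\end{definition}

Integrating shows that $\LCD(\kappa)$ implies $\Candle(\kappa)$. Since
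Wronskians are constant, $J(t,r) = -J(r,t)^T$, so that $j$ is symmetric. Thus
$\LCD(\kappa)$ on the reversed geodesic gives
$-\del_r \log j(r,t) \ge (n-1)\ct(t-r)$ as well.

\subsection{Normalizations}

The condition $\Candle(0)$ implies $\Candle(\kappa)$ for every $\kappa>0$. So
the case $\kappa=0$ of Theorem~\ref{th:positive} follows by letting
$\kappa \searrow 0$, and it includes the case $\kappa=0$ of
Theorem~\ref{th:negative}. After rescaling, we assume from now on that
$\kappa = \pm1$. When $\kappa=1$ we also assume that
$|\Omega| < |X_{n,1}|/2$, since we can remove a thin collar from $\Omega$ and
pass to the limit.

Let $B \subset X_{n,\kappa}$ be the ball with the same volume as $\Omega$, let
$R$ be its radius, and put
\[ V = |\Omega|, \qquad A = |\dOmega|, \qquad A_0 = |\del B|,
    \qquad H = \ct R. \]
Then $H>0$ and $H^2+\kappa>0$. We want to show that $A \ge A_0$. We write
$\dd\theta$ for the round measure on a unit $(n-1)$-sphere and $\omega_{n-1}$
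for its total mass.

\section{Geodesic integrals}
\label{s:geodesics}

In this section, $\Omega$ is only assumed to have unique geodesics.

\subsection{The space of chords}

A \emph{chord} is a unit-speed geodesic $\gamma:[0,\ell] \to \Omega$ that meets
$\dOmega$ exactly at its two ends, and does so transversally. Let
$\alpha,\beta \in [0,\pi/2)$ be its angles with the normal lines at $\gamma(0)$
and $\gamma(\ell)$. Let $\vol$ and $\area$ be the Riemannian measures of
$\Omega$ and $\dOmega$, both viewed as measures on $\Omega$. We identify a
chord with its initial vector and give the space $G$ of chords the measure
$\dd\mu = \cos\alpha \sdd\theta \sdd\area$.

Almost every unit vector of $\Omega$ is tangent to a chord. Indeed, the
geodesics that are somewhere tangent to $\dOmega$ sweep out a null set of
vectors, by a dimension count. If those that never reach $\dOmega$ in one
direction had positive measure, then by Poincar\'e recurrence one of them would
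return to a small convex ball after a long time. Two points would then be
joined by both a long geodesic and a short one. We can therefore use
Santal\'o's formula, in the following form.

\begin{theorem}[Santal\'o {\cite[Sec.~19.4]{Santalo}}; see also \cite{Croke80}]
Almost every inward unit vector along $\dOmega$ begins a chord. Reversal of
chords preserves $\mu$, and the map $(\gamma,t) \mapsto \gamma'(t)$ carries
$\dd t \sdd\mu$ to the measure $\dd\theta\sdd\vol$ on the unit tangent bundle.
\label{th:santalo} \end{theorem}

In particular, for any function $\phi \ge 0$,
\begin{equation}\label{e:santalo}
\int_G \ell \sdd\mu = \omega_{n-1}V, \qquad
\int_G \phi(\alpha) \sdd\mu = \int_G \phi(\beta) \sdd\mu
    = A\int \phi(\alpha)\cos\alpha \sdd\theta,
\end{equation}
where the last integral is over a unit hemisphere and $\alpha$ is the angle
from its pole.

\subsection{Pairs of points}

Each of our two measures has a \emph{trace} on a geodesic $\gamma$ transverse
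to $\dOmega$. The trace $\vol_\gamma$ is Lebesgue measure on
$\gamma^{-1}(\Omega)$. The trace $\area_\gamma$ has an atom at each time when
$\gamma$ meets $\dOmega$, whose mass is the secant of the angle with the normal
line. We extend traces to linear combinations.

Part (a) of the next lemma underlies \cite[Lem.~5.4]{KK}, which builds on Croke
\cite{Croke84} and Teufel \cite{Teufel}. Following a line through all of its
crossings, as in part (b), is in the tradition of Banchoff and Pohl \cite{BP};
see also \cite[Lem.~5.5]{KK} and Hoisington \cite{Hoisington}.

\begin{lemma} Let each of $m$ and $m'$ be either $\vol$ or $\area$.
\begin{enumerate}
\item[(a)] We have
\[ \int_G \iint_{0 \le r < t \le \ell} j(r,t)
    \sdd m'_\gamma(t) \sdd m_\gamma(r) \sdd\mu \le m(\Omega)\,m'(\Omega), \]
with equality when $\Omega = B$.
\item[(b)] If $\Omega$ lies in a Cartan-Hadamard manifold, extend each chord to
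a ray. Then the inequality persists if we integrate over $0 \le r \le \ell$ and
$r<t<\infty$, and it is then an equality unless $m = m' = \area$.
\end{enumerate}
\label{l:pairs} \end{lemma}

\begin{proof}
By Theorem~\ref{th:santalo}, the map $(\gamma,r) \mapsto \gamma'(r)$ carries
$\dd m_\gamma(r)\sdd\mu$ to the measure $\dd\theta \sdd m(p)$ on unit vectors
$(p,\theta)$. (If $m=\area$, the atoms at $0$ and $\ell$ account for the inward
and the outward vectors.) Fix $p$. In polar coordinates about $p$, the integral
of $j \sdd m'_\gamma(t) \sdd\theta$ is the $m'$-measure of the set of points $q$
that the geodesics reach, counting only transverse arrivals if $m'=\area$. No
point is reached twice, which proves both inequalities.

In $B$, every $q \ne p$ is reached, transversally if $q \in \del B$. In (b),
every $q \ne p$ is again reached. A tangential arrival at $q \in \dOmega$
requires $p$ to lie on the hypersurface $\exp_q(T_q\dOmega)$, so such pairs are
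negligible when $m=\vol$.
\end{proof}

\subsection{The core inequality}

Define the signed measures
\[ \sigma = H\cdot\area + (n-1)\kappa\cdot\vol, \qquad
    \rho = \begin{cases} \vol & \text{if $n=2$,} \\
    \sigma & \text{if $n=4$.} \end{cases} \]
On a chord, $\sigma_\gamma = x\delta_0 + y\delta_\ell + (n-1)\kappa\sdd t$,
where
\[ x = H\sec\alpha \ge H, \qquad y = H\sec\beta \ge H. \]
For a function $k(r,t)$, we write
\[ \pair{k} = \iint_{0 \le r<t \le \ell} k(r,t)
    \sdd\sigma_\gamma(t) \sdd\rho_\gamma(r). \]
The \emph{cost} of the chord is
\[ E = \pair{s(t-r)} = \begin{cases}
    y\,s_1(\ell) + \kappa s_2(\ell) & \text{if $n=2$,} \\
    xy\,s(\ell) + 3\kappa(x+y)s_1(\ell) + 9s_2(\ell) & \text{if $n=4$.}
    \end{cases} \]
The curvature hypotheses will be used to prove the \emph{core inequality}
\begin{equation}\label{e:core}
\int_G E \sdd\mu \le \rho(\Omega)\,\sigma(\Omega).
\end{equation}
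By Lemma~\ref{l:pairs}(a) and bilinearity, it is an equality when $\Omega=B$.

\section{The cost of a chord}
\label{s:cost}

Call $w$ \emph{admissible} if $w>0$ and $w^2+\kappa>0$. For such $w$, define
$h(w)>0$ by $\ct(h(w)/2) = w$, with $h(w)<\pi$ if $\kappa=1$, and let
\[ f(w) = 3h(w) + \sn h(w) > 0. \]
The perpendicular from the center of $B$ to a chord cuts off a right triangle,
in which $\cos\alpha = \ct R/\ct(\ell/2)$. So the chords of $B$ satisfy $x=y$
and $\ell = h(x)$.

\begin{proposition} For all $\ell>0$ and all admissible $x$ and $y$,
\[ E \ge \begin{cases} 2\ell - h(y) & \text{if $n=2$,} \\
    12\ell - f(x) - f(y) & \text{if $n=4$.} \end{cases} \]
Equality holds when $x=y$ and $\ell = h(x)$.
\label{p:cost} \end{proposition}

If $\kappa=1$, then $s_1(\pi)$ is $2$ when $n=2$ and $4/3$ when $n=4$, so the
difference of the two sides is constant in $\ell$ for $\ell \ge \pi$. By
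continuity we may then assume that $\ell<\pi$. For either sign of $\kappa$, put
\[ S = \sn\ell, \qquad C = \cs\ell, \qquad z = \ct(\ell/2), \]
so that $\ell = h(z)$. We will use the identities $\kappa S^2 = 1-C^2$ and
\[ zS = 1+C, \qquad z(1-C) = \kappa S, \qquad
    S = \frac{2z}{z^2+\kappa}, \qquad C = \frac{z^2-\kappa}{z^2+\kappa}. \]

\subsection{Dimension 2}

Here $s_1 = \kappa(1-C)$ and $s_2 = \kappa(\ell-S)$, so
\[ E - 2\ell = \kappa y(1-C) - S - \ell, \qquad
    \del_\ell(E-2\ell) = S(y-z). \]
Since $z$ decreases with $\ell$, the minimum in $\ell$ occurs at $z=y$, where
the value is $-\ell = -h(y)$. \qed

\subsection{Dimension 4}

Here
\[ s = S^3, \qquad 3s_1 = (1-C)^2(2+C), \qquad
    9s_2 = 6\ell - 6S - \kappa S^3. \]
Since $f(z) = 3\ell+S$ and $\dd\ell/\dd z = -\kappa(1-C)$, we have
\begin{equation}\label{e:fprime}
f'(z) = -\kappa(1-C)(3+C) = 4\kappa\Big(\frac{z^4}{(z^2+\kappa)^2} - 1\Big).
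\end{equation}
Now fix $\ell$, and let $F(x,y) = E - 12\ell + f(x) + f(y)$. This symmetric
function vanishes at $(z,z)$ together with its gradient:
\begin{align*}
F(z,z) &= S\big[(1+C)^2 + 2(1-C)(2+C) - (1-C^2) - 4\big] = 0, \\
\del_x F(z,z) &= \kappa(1-C)\big[(1+C)^2 + (1-C)(2+C) - (3+C)\big] = 0.
\end{align*}
As $E$ is affine in each of $x$ and $y$, it follows that
\begin{equation}\label{e:taylor}
F(x,y) = S^3(x-z)(y-z) + D(x) + D(y),
\end{equation}
where $D(w) = f(w) - f(z) - f'(z)(w-z)$. For admissible $w = z\xi$, put
\[ \lambda = \frac{z^2}{z^2+\kappa}, \qquad
    e = \frac{w^2+\kappa}{z^2+\kappa} = 1+\lambda(\xi^2-1) > 0. \]
By \eqref{e:fprime}, $D'(w) = 4\kappa\lambda^2(\xi^4/e^2-1)$. Since
$\xi^2-e = (1-\lambda)(\xi^2-1)$ and $zS^3 = 8\kappa\lambda^2(1-\lambda)$, this
factors as
\begin{equation}\label{e:dprime}
D'(z\xi) = zS^3\cdot\frac{\xi^2-1}{2e}\Big(1+\frac{\xi^2}e\Big).
\end{equation}
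Thus $D'(w)$ has the sign of $w-z$, and $D \ge 0$. By \eqref{e:taylor},
$F(x,y) \ge 0$ unless $z$ lies strictly between $x$ and $y$.

Suppose then that $F(x,y)<0$ with $x<z<y$. The minimum of $F$ on the rectangle
$[x,z] \times [z,y]$ is negative, so it is attained at a point $(z\xi,z\eta)$
with $0<\xi<1<\eta$. At this point $\del_x F \ge 0$ and $\del_y F \le 0$. Put
$u = 1-\xi^2$ and $v = \eta^2-1$. By \eqref{e:taylor} and \eqref{e:dprime},
the two derivative tests imply
\[ \eta - 1 \ge \frac{u}{2(1-\lambda u)}, \qquad
    1-\xi \ge \frac{v}{2(1+\lambda v)}\Big(1+\frac{v}{1+\lambda v}\Big). \]
Since $v > 2(\eta-1)$, the first inequality gives $v(1-\lambda u) > u$, that
is, $v/(1+\lambda v) > u$. The second one then gives $1-\xi > u(1+u)/2$.
Dividing by $(1-\xi)/2$, we obtain
\[ 2 > (1+\xi)(2-\xi^2) = 2 + \xi(1-\xi)(2+\xi), \]
which is absurd. \qed

\section{Proofs of the main results}
\label{s:main}

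\begin{lemma} If \eqref{e:core} holds and $\sigma(\Omega) \ge 0$, then
$A \ge A_0$.
\label{l:end} \end{lemma}

\begin{proof}
Integrate Proposition~\ref{p:cost} over $G$, and use \eqref{e:santalo} and
\eqref{e:core}. The result is
\begin{align*}
V(HA+\kappa V) + c_2A &\ge 2\omega_1V && \text{if $n=2$,} \\
(HA+3\kappa V)^2 + c_4A &\ge 12\omega_3V && \text{if $n=4$,}
\end{align*}
where $c_2$ and $c_4$ are positive and depend only on $\kappa$ and $H$. For $B$
every step is an equality, so equality holds with $A_0$ in place of $A$. The
left side is strictly increasing in $A$ on the range where
$\sigma(\Omega) = HA + (n-1)\kappa V \ge 0$. Hence $A<A_0$ is impossible.
\end{proof}

\subsection{The positive case}

When $\kappa=1$, the measures $\rho$ and $\sigma$ are positive combinations of
$\vol$ and $\area$. So $\Candle(1)$ gives $E \le \pair{j}$, and
Lemma~\ref{l:pairs}(a) gives \eqref{e:core}. Theorem~\ref{th:positive} now
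follows from Lemma~\ref{l:end}. \qed

\subsection{The negative case}

Let $\kappa=-1$, so that $H>1$. The distance from a point outside of $\Omega$
has Laplacian $\del_t\log j \ge n-1$. The divergence theorem then gives Yau's
inequality $A \ge (n-1)V$ \cite{Yau}, and so $\sigma(\Omega)>0$. By
Lemma~\ref{l:end}, it is enough to prove \eqref{e:core}.

Expand $\rho(\Omega)\sigma(\Omega)$ bilinearly and apply
Lemma~\ref{l:pairs}(b). The only term that may be an inequality has a
non-negative coefficient. The ray that extends almost every chord $\gamma$ is
transverse to $\dOmega$, so it meets $\Omega$ in $[0,\ell]$ and in finitely
many later chords $[c,d]$. We obtain
\[ \rho(\Omega)\sigma(\Omega) \ge \int_G \Big(\pair{j}
    + \sum_{[c,d]} N_{c,d}\Big) \sdd\mu, \qquad
    N_{c,d} = \int_{[0,\ell]}\int_{[c,d]} j(r,t)
    \sdd\sigma_\gamma(t)\sdd\rho_\gamma(r). \]
Put $g(r,t) = j(r,t) - s(t-r) \ge 0$. Then \eqref{e:core} will follow from
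\begin{equation}\label{e:goal}
\pair{g} \ge 0 \qquad \text{and} \qquad N_{c,d} \ge 0.
\end{equation}

Call a function $\phi \ge 0$ on an interval \emph{$a$-steep}, for $a>0$, if
$H\phi' \ge a\phi$ throughout or $-H\phi' \ge a\phi$ throughout. Integrating
gives
\begin{equation}\label{e:steep}
a\int\phi \le H\max\phi,
\end{equation}
and the maximum is attained at an endpoint. Since the atoms of $\sigma_\gamma$
have mass at least $H$, we conclude:
\begin{equation}\label{e:positive}
\text{if $\phi$ is $(n-1)$-steep on a chord, then }
    \int\phi\sdd\sigma_\gamma \ge 0 \text{ over that chord.}
\end{equation}
By $\LCD(-1)$, both $k=j$ and $k=g$ satisfy
\begin{equation}\label{e:lcd}
\del_t k \ge (n-1)\coth(t-r)\,k, \qquad -\del_r k \ge (n-1)\coth(t-r)\,k.
\end{equation}
In particular, they are $(n-1)$-steep in each variable.

\subsubsection{Dimension 2}

For each $r$, \eqref{e:steep} gives
$\int_r^\ell g(r,t)\sdd t \le y\,g(r,\ell)$, and \eqref{e:positive} gives
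$\int_{[c,d]} j(r,t)\sdd\sigma_\gamma(t) \ge 0$. Integrating in $r$ yields
\eqref{e:goal}, which proves Theorem~\ref{th:negative} for $n=2$. \qed

\subsubsection{Dimension 4}

The hypothesis \eqref{e:small} says that $H\coth L \ge 2$. On a chord we have
$t-r \le L$, so \eqref{e:lcd} shows that $g$ is $6$-steep there in each
variable. We discard the term $9\iint g \ge 0$ and apply \eqref{e:steep}:
\begin{align*}
\pair{g} &\ge xy\,g(0,\ell) - 3x\int_0^\ell g(0,t)\sdd t
    - 3y\int_0^\ell g(r,\ell)\sdd r \\
&\ge \Big(xy - \frac{H(x+y)}2\Big)g(0,\ell) \ge 0.
\end{align*}
If $\Omega$ is convex, there are no terms $N_{c,d}$ and the proof is over.

\subsection{Hidden pairs in dimension 4}
\label{s:hidden}

\begin{remark}
Suppose that $\tanh R \le 1/2$, or that \eqref{e:small} holds with the diameter
of $\Omega$ in $M$ in place of $L$. Then $j$ is $6$-steep for all pairs of
points of $\Omega$. By \eqref{e:steep}, each of the two negative parts of
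$N_{c,d}$ is at most half of its $\area\times\area$ part, so $N_{c,d} \ge 0$.
This corresponds to the proof of \cite[Lem.~5.5]{KK}, which applies the bound
$\del_t j \ge 3j\coth L$ at points hidden from $\gamma(r)$. But $\LCD(-1)$ only
provides that bound up to distance $L$, and hidden points can be farther away.
\end{remark}

For the general case, we first dispose of large volumes, where the chords are
so short that a crude estimate suffices. Suppose that $H<\sqrt2$. Then
$\tanh L < 1/\sqrt2$ by \eqref{e:small}, so $L < \log(1+\sqrt2) < 0.9$. By
\eqref{e:santalo}, $2\pi^2V \le L\mu(G) = 4\pi LA/3$. Since also
$\cosh R>\sqrt2$, we get
\[ \frac{A_0}V = \frac{s(R)}{s_1(R)}
    = 3H\Big(1+\frac1{\cosh^2R+2\cosh R}\Big)
    < 3+\frac3{\sqrt2} < 5.2 < \frac{3\pi}{2L} \le \frac AV. \]
So we may assume that $H \ge \sqrt2$.

\begin{lemma} If $H \ge \sqrt2$, then $\psi = -H\del_r j - 3j$ satisfies
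$\psi \ge 0$ and $H\del_t\psi \ge 3\psi$ for all $r<t$.
\label{l:hidden} \end{lemma}

Granting the lemma, we apply \eqref{e:positive} three times. For
$r \in [0,\ell]$, let
\[ \phi(r) = \int_{[c,d]} j(r,t)\sdd\sigma_\gamma(t). \]
Since $j$ and $\psi$ are $3$-steep in $t$, we have $\phi \ge 0$ and
$-H\phi'-3\phi = \int_{[c,d]}\psi\sdd\sigma_\gamma \ge 0$. So $\phi$ is itself
$3$-steep, and $N_{c,d} = \int_{[0,\ell]}\phi\sdd\sigma_\gamma \ge 0$. This
establishes \eqref{e:goal} and with it Theorem~\ref{th:negative}.

\begin{proof}[Proof of Lemma~\ref{l:hidden}]
Put $\delta = t-r$, $b = \coth\delta$, and $T = 1/H$. Both $P = \del_t\log j$
and $Q = -\del_r\log j$ are at least $3b$. Thus $\psi = (HQ-3)j \ge 0$, and
\[ \frac{H\del_t\psi-3\psi}{H^2j} = (P-3T)(Q-3T) - \del_rP
    \ge 9(b-T)^2 - \del_rP. \]

We compute $\del_rP$ by a standard Wronskian argument, with primes denoting
derivatives in $t$. We have $P = \operatorname{Tr}U$, where $U = J'J^{-1}$ is
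symmetric. The matrix $Y = \del_rJ$ also solves the Jacobi equation, and $Y=-I$
at $t=r$. Therefore $J^TY' - (J')^TY = I$ for all $t$, and
\[ \del_rU = (Y'-UY)J^{-1} = (J^T)^{-1}J^{-1}. \]
So $\del_rP$ is the sum of the inverse squares of the three singular values of
$J$. Each of them is at least $\delta$ by Rauch's comparison theorem, because
$K \le 0$. (This bound is also used in \cite{CGW1}.) The largest is at least
$\sinh\delta$, because their product is $j \ge \sinh^3\delta$. Hence
\[ \del_rP \le \frac2{\delta^2} + \frac1{\sinh^2\delta}
    \le \frac3{\sinh^2\delta} + \frac23 = 3b^2 - \frac73. \]
Here we used $\delta^{-2} \le \sinh^{-2}\delta + 1/3$. This is trivial if
$\delta^2 \ge 3$, and otherwise it says that
$\sinh^2\delta \le \delta^2/(1-\delta^2/3)$, which holds term by term in the
power series. Finally, since $T^2 \le 1/2$,
\[ 9(b-T)^2 - 3b^2 + \frac73
    = \frac32(2b-3T)^2 + \frac73 - \frac92T^2 > 0. \qedhere \]
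\end{proof}

\section{Closing questions}

According to \cite{OpenAI}, condition \eqref{e:small} is unnecessary when
$K \le \kappa$. Proposition~\ref{p:cost} has no smallness condition either, so
in our proof the restriction comes entirely from the core inequality.

\begin{question}
Does Theorem~\ref{th:negative} hold without \eqref{e:small}, assuming only
$\LCD(\kappa)$?
\end{question}

Kloeckner and Kuperberg remark that $M$ need only be convex with unique
geodesics. Our proof uses $K \le 0$ in an essential way only in
Lemma~\ref{l:hidden}, and that lemma is only needed when $\Omega$ is nonconvex
and $\tanh R>1/2$.

\begin{question}
Can nonpositive curvature be avoided in that case too?
\end{question}

\end{document}
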